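\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defnt}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remk}{Remark}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Lie Bracket Approximation by Variation of the Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"urr, Stankovi\'c, Ebenbauer and Johansson showed that an input-affine system with fast periodic inputs follows its Lie bracket system, and inherits the stability of that system in a practical sense. We give a short proof of these results under their original assumptions. The proof differentiates the motion over one input period with respect to the input amplitude. This yields a linear equation forced by the Lie bracket, from which one reads off that each period is an approximate Euler step of the Lie bracket system. No oscillatory integral has to be estimated, no series is expanded and no averaging transformation is constructed.
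\end{abstract}
\end{frontmatter}

\section{Introduction}
A controller can tune a plant to its best operating point without being told in which direction that point lies. Consider an antenna that measures only the strength of the received signal. If it wobbles periodically, and the wobble is modulated by the measurement, then small net rotations accumulate in the direction of better reception. D\"urr, Stankovi\'c, Ebenbauer and Johansson \cite{DSEJ} described this kind of extremum seeking by a differential equation built from Lie brackets. Their main theorem states that this equation approximates the true trajectories, uniformly in the initial time. Two theorems on practical stability follow from it.

This paper reproves all three theorems and makes three points.

First, the approximation theorem follows from a single identity, equation \eqref{eq:key} below. The proof in \cite{DSEJ} integrates by parts along the whole trajectory, in the tradition of \cite{KJ,Liu,MA03}, and treats five remainders with the help of three lemmas on oscillatory integrals. Later approaches use generalized differences of inputs \cite{Sut}, functional expansions \cite{GZE,WGE}, near-identity transformations \cite{AP} or chronological calculus \cite{PE}. The closest to ours is that of Grushkovskaya, Zuyev and Ebenbauer \cite{GZE}, from which we take the plan of working one period at a time. Within a period we vary the amplitude instead of expanding the solution. This device is classical in geometry: it appears in the proof of the Frobenius theorem by integration along rays \cite[Sect.~10.9]{Dieu}, and in the derivation of holonomy from curvature \cite{Yang}. Our contribution is to use it for the averaging problem.

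Second, the argument needs only the bounds that are assumed in \cite{DSEJ}. These control the derivatives of the brackets uniformly in time, but not the second state derivatives of the individual vector fields. Expansions produce the latter, whereas \eqref{eq:key} does not. Formulas that involve only the bracket were known for commutators of two flows, see \cite{RS,FR}.

Third, the local and the semi-global stability theorem come from one induction. That argument is due to Moreau and Aeyels \cite{MA00}, and we include it for completeness.

\subsection{Organization}
Section 2 explains the method on a scalar system, and Section 3 states the theorems. Section 4 compares the proof with earlier ones, Section 5 gives an example and Section 6 concludes. The proofs are in Appendices B--D. They use only Gronwall's inequality and the textbook facts recalled in Appendix A.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\partial_x f$ for the Jacobian with respect to the state, and
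\[
[f,g]:=(\partial_x g)f-(\partial_x f)g
\]
for the Lie bracket. The open $a$-neighborhood of a compact set $\mathcal S\subseteq\R^n$ is $\U_a$. Solutions are absolutely continuous, and differential equations hold almost everywhere. A prime on a solution is the derivative with respect to the fast time $\theta$. For a frequency $\omega$ and an input period $T$ we put
\[
\eps:=\omega^{-1/2},\qquad h:=T/\omega=T\eps^2 .
\]

\section{Main Idea}
Consider the extremum seeking system
\begin{equation}\label{eq:basic}
\dot x=\sqrt\omega\,\bigl(\alpha\cos\omega t+f(x)\sin\omega t\bigr),
\end{equation}
where, for this illustration, $f:\R\to\R$ and its first two derivatives are bounded and continuous. In the time $\theta=\omega t$, it is the member $\lambda=\eps$ of the family
\[
y'=\lambda\bigl(\alpha\cos\theta+f(y)\sin\theta\bigr),\qquad y(0)=p .
\]
At $\lambda=0$ the solution rests at $p$, so the displacement over one period is the integral of $\partial_\lambda y(2\pi)$ over $0\le\lambda\le\eps$.

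To first order, $\partial_\lambda y$ is $X(\theta,y):=\alpha\sin\theta+f(y)(1-\cos\theta)$, which vanishes at both ends of the period. The difference $w:=\partial_\lambda y-X(\theta,y)$ satisfies
\[
w'=\lambda\,\nabla f(y)\sin\theta\; w+\lambda(1-\cos\theta)\,\alpha\nabla f(y),\qquad w(0)=0 .
\]
The forcing term contains the bracket $[\alpha,f]=\alpha\nabla f$ and nothing else. Hence $w=O(\lambda)$, and then $\partial_\lambda y(2\pi)=w(2\pi)=2\pi\lambda\alpha\nabla f(p)+O(\lambda^2)$. Integration over $\lambda$ gives
\[
x(h)=p+h\,\tfrac{\alpha}{2}\nabla f(p)+O(h\eps).
\]
Thus one period of \eqref{eq:basic} is an approximate Euler step for $\dot z=\frac\alpha2\nabla f(z)$. In the general case, the drift and the slow time dependence are collected in one small forcing term and the computation stays the same.

\section{Lie Bracket Approximation for Input-Affine Systems}
The definitions, assumptions and theorems in this section are those of \cite{DSEJ}.

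\subsection{Practical Stability}
Let $\dot x=f_\omega(t,x)$ be a system with a parameter $\omega>0$, and let $\mathcal S$ be compact. Each implication below is required for all $t_0\in\R$ and all $\omega>\omega_0$, and includes the existence of the solution on $[t_0,\infty)$.

\begin{defnt}\label{def:three}
\begin{enumerate}
\item[(i)] $\mathcal S$ is \textbf{practically uniformly stable} if each $\rho>0$ admits $\delta,\omega_0>0$ such that $x(t_0)\in\U_\delta$ implies $x(t)\in\U_\rho$ for $t\ge t_0$.
\item[(ii)] $\mathcal S$ is \textbf{$r$-practically uniformly attractive} if each $\rho>0$ admits $t_f\ge0$ and $\omega_0>0$ such that $x(t_0)\in\U_r$ implies $x(t)\in\U_\rho$ for $t\ge t_0+t_f$.
\item[(iii)] The solutions are \textbf{practically uniformly bounded} if each $r>0$ admits $R,\omega_0>0$ such that $x(t_0)\in\U_r$ implies $x(t)\in\U_R$ for $t\ge t_0$.
\end{enumerate}
\end{defnt}

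\begin{defnt}
$\mathcal S$ is \textbf{locally practically uniformly asymptotically stable} if (i) holds and (ii) holds for some $r>0$. It is \textbf{semi-globally practically uniformly asymptotically stable} if (i) and (iii) hold and (ii) holds for every $r>0$.
\end{defnt}

For a system without the parameter $\omega$, the words ``practically'' and ``semi'' are dropped.

\subsection{Lie Bracket Approximation}
We study the system
\begin{equation}\label{eq:sys}
\dot x=b_0(t,x)+\sqrt\omega\sum_{i=1}^m b_i(t,x)\,u_i(t,\omega t)
\end{equation}
and its \emph{Lie bracket system}
\begin{equation}\label{eq:lbs}
\dot z=F(t,z):=b_0(t,z)+\sum_{1\le i<j\le m}\nu_{ji}(t)\,[b_i,b_j](t,z),
\end{equation}
where
\begin{equation}\label{eq:nu}
\nu_{ji}(t):=\frac1T\int_0^T u_j(t,\theta)\,U_i(t,\theta)\,d\theta,\qquad
U_i(t,\theta):=\int_0^\theta u_i(t,s)\,ds .
\end{equation}
The assumptions are as follows.
\begin{enumerate}
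\item[A1] The maps $b_0,\dots,b_m:\R\times\R^n\to\R^n$ are of class $C^2$.
\item[A2] For every compact $\mathcal C\subseteq\R^n$, the functions
\[
b_i,\quad \partial_t b_i,\quad \partial_x b_i,\quad \partial_t\partial_x b_j,\quad
\partial_t[b_j,b_k],\quad \partial_x[b_j,b_k]
\]
are bounded on $\R\times\mathcal C$ for $0\le i\le m$ and $1\le j\le k\le m$.
\item[A3] Each $u_i:\R\times\R\to\R$ is measurable and bounded, and is Lipschitz in its first argument, uniformly in the second.
\item[A4] There is a $T>0$ such that every $u_i(t,\cdot)$ is $T$-periodic and has integral zero over $[0,T]$.
\end{enumerate}

\begin{remk}
The inputs may be discontinuous in $\theta$. Since they are measurable in $\theta$ and continuous in $t$, the functions $t\mapsto u_i(t,\omega t)$ are measurable.
\end{remk}

Let $\mathcal B$ be a set of initial states from which the solutions of \eqref{eq:lbs} are uniformly bounded. That is, for some $A>0$ and all $t_0\in\R$,
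\begin{equation}\label{eq:B}
z(t_0)\in\mathcal B\ \Longrightarrow\ |z(t)|<A\quad\text{for all }t\ge t_0 .
\end{equation}

\begin{thm}\label{thm:approx}
Assume A1--A4. Given a bounded set $\mathcal K\subseteq\mathcal B$ and numbers $D,t_f>0$, there is an $\omega_0>0$ with the following property. For all $\omega>\omega_0$, $t_0\in\R$ and $x_0\in\mathcal K$, the solutions of \eqref{eq:sys} and \eqref{eq:lbs} with $x(t_0)=z(t_0)=x_0$ exist on $[t_0,t_0+t_f]$ and satisfy $|x(t)-z(t)|<D$ there.
\end{thm}

Appendix C derives this from the one-period estimate of Appendix B. The error obtained is $O(\omega^{-1/2})$.

\begin{thm}\label{thm:loc}
Assume A1--A4. A compact set that is locally uniformly asymptotically stable for \eqref{eq:lbs} is locally practically uniformly asymptotically stable for \eqref{eq:sys}.
\end{thm}

\begin{thm}\label{thm:glob}
Assume A1--A4. A compact set that is globally uniformly asymptotically stable for \eqref{eq:lbs} is semi-globally practically uniformly asymptotically stable for \eqref{eq:sys}.
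\end{thm}

Appendix D proves these two theorems together.

\begin{remk}\label{rem:weak}
The proofs use A1 and A2 only through two consequences. Each $b_i(t,\cdot)$ is $C^1$, and the fields $b_0,\dots,b_m$ and the brackets $[b_j,b_k]$, $1\le j,k\le m$, are bounded and Lipschitz on $\R\times\mathcal C$ for every closed ball $\mathcal C$. All three theorems therefore hold under these weaker conditions.
\end{remk}

\section{Discussion}
\subsection{Relationship to Earlier Proofs}
An expansion of the solution produces all the products $(\partial_xb_i)b_j$. Their antisymmetric part gives the brackets, and one must then show that their symmetric part averages out. In \cite{DSEJ} the symmetric part forms the remainders $R_3$ and $R_4$. In \eqref{eq:key} it never appears.

The other estimates in \cite{DSEJ} concern primitives of $u_i(t,\omega t)$, and of products with such primitives, over long intervals. They are needed because the slow time moves while one integrates. Over a single period it can be frozen, and the primitives then return exactly to zero.

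\subsection{Role of the Assumptions}
The usual way to remove the symmetric part is a further integration by parts, as indicated in \cite{DSEJ} for $R_3$ and $R_4$. This differentiates $(\partial_xb_i)b_j$, and A2 does not bound the result uniformly in $t$, as Section 5 shows. The same derivatives are controlled by the hypotheses of \cite{GZE,WGE,AP,PE}. When they are bounded, a second-order Volterra expansion as in \cite{GZE} is another route to Lemma~\ref{lem:period}. Varying the amplitude gives the lemma without this extra hypothesis, and so proves the theorems of \cite{DSEJ} exactly as they are stated.

\section{Example}
Insert a state- and time-dependent gain into \eqref{eq:basic}:
\[
\dot x=\beta(t,x)\sqrt\omega\,\bigl(\cos\omega t-x^2\sin\omega t\bigr),\qquad
\beta:=2+\frac{\sin(ax)}{a},\qquad a:=\sqrt{1+t^2}.
\]
Here $b_0=0$, $b_1=\beta$, $b_2=-x^2\beta$ and $[b_1,b_2]=-2x\beta^2$. Since $a\ge1$ and $|\dot a|\le1$, the functions $\beta$, $\partial_t\beta$, $\partial_x\beta$ and $\partial_t\partial_x\beta$ are bounded for bounded $x$. Hence A1--A4 hold. The Lie bracket system is $\dot z=-\beta^2z$ with $\beta\ge1$, so Theorem~\ref{thm:glob} applies to $\mathcal S=\{0\}$. On the other hand,
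\[
\partial_x\bigl((\partial_xb_1)b_1\bigr)=\cos^2(ax)-a\beta\sin(ax)
\]
is unbounded on $\R\times[0,1]$, as one sees by taking $x=\pi/(2a)$ and $t\to\infty$.

\section{Conclusion}
The derivative of the one-period motion with respect to the input amplitude is governed by a linear equation forced by the Lie bracket. Integrating this equation, summing over the periods and applying Gronwall's inequality proves the Lie bracket approximation theorem. Practical stability then follows by induction.

\appendix
\section{Existence, Uniqueness and Differentiability}
The following facts about Carath\'eodory equations are standard. Part (ii) is differentiability with respect to initial data, with $\lambda$ adjoined as a constant state.

\begin{thm}[see {\cite[Ch.~2]{BP}} and \cite{KS}]\label{thm:ode}
\begin{enumerate}
\item[(i)] Let $f(t,x)$ be measurable in $t$. On compact subsets of $\R\times\R^n$, let it be bounded, and Lipschitz in $x$ uniformly in $t$. Then every initial value problem for $\dot x=f(t,x)$ has a unique maximal solution. If $f$ is bounded, this solution is defined for all times.
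\item[(ii)] Let $f(\theta,x,\lambda)$ be measurable in $\theta$ and $C^1$ in $(x,\lambda)$, with $f$, $\partial_xf$ and $\partial_\lambda f$ bounded on $[0,T]\times\R^n\times(-2,2)$. Then the solution of $y'=f(\theta,y,\lambda)$, $y(0)=p$, is $C^1$ in $\lambda$, and $v=\partial_\lambda y$ solves $v'=(\partial_xf)v+\partial_\lambda f$, $v(0)=0$.
\end{enumerate}
\end{thm}

\section{Preliminary Lemma}
Assume A3, A4 and the following global condition, to which Appendix C reduces the general case.
\begin{enumerate}
\item[G] Each $b_i(t,\cdot)$ is $C^1$, and the fields $b_0,\dots,b_m$ and the brackets $[b_j,b_k]$, $1\le j,k\le m$, are bounded and Lipschitz on $\R\times\R^n$.
\end{enumerate}
Let $\omega\ge1$, so that $\eps\le1$. The constants in $O(\cdot)$ depend only on $m$, $T$ and the bounds and Lipschitz constants in G and A3.

\begin{lemma}\label{lem:period}
For every solution $x$ of \eqref{eq:sys} and every $\tau\in h\mathbb Z$,
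\[
x(\tau+h)=x(\tau)+hF(\tau,x(\tau))+O(h\eps).
\]
\end{lemma}

\begin{proof}
In the first step, we freeze the slow time. Put $p:=x(\tau)$ and, for $0\le\theta\le T$,
\[
\xi(\theta):=x(\tau+\eps^2\theta),\qquad
Y(\theta,\cdot):=\sum_{i=1}^m u_i(\tau,\theta)\,b_i(\tau,\cdot),\qquad
X(\theta,\cdot):=\sum_{i=1}^m U_i(\tau,\theta)\,b_i(\tau,\cdot).
\]
Then $X$ is the primitive of $Y$ in $\theta$, and $X(0,\cdot)=X(T,\cdot)=0$ by A4. Since $\omega\tau$ is a multiple of $T$, equation \eqref{eq:sys} becomes
\[
\xi'=\eps^2b_0(t,\xi)+\eps\sum_{i=1}^m u_i(t,\theta)\,b_i(t,\xi),\qquad t=\tau+\eps^2\theta .
\]
In particular $\xi=p+O(\eps)$. Replacing $t$ by $\tau$ throughout, and $\xi$ by $p$ in the drift, changes the right-hand side by $O(\eps^3)$. Hence
\begin{equation}\label{eq:frozen}
\xi'=\eps Y(\theta,\xi)+g(\theta),\qquad g(\theta)=\eps^2b_0(\tau,p)+O(\eps^3),
\end{equation}
where the first equation defines the measurable function $g$.

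In the second step, we keep $g$ fixed and vary the amplitude. For $0\le\lambda\le\eps$ let $y(\theta,\lambda)$ solve
\[
y'=\lambda Y(\theta,y)+g(\theta),\qquad y(0,\lambda)=p .
\]
Then $y=p+O(\eps)$, and the two ends of the family satisfy
\begin{equation}\label{eq:ends}
y(T,\eps)=x(\tau+h),\qquad y(T,0)=p+hb_0(\tau,p)+O(\eps^3).
\end{equation}
By Theorem~\ref{thm:ode}(ii), $v:=\partial_\lambda y$ satisfies $v'=\lambda(\partial_xY)v+Y$ and $v(0)=0$. The chain rule gives $X(\theta,y)'=Y+(\partial_xX)(\lambda Y+g)$. Subtracting, we find that $w:=v-X(\theta,y)$ satisfies
\begin{equation}\label{eq:key}
w'=\lambda(\partial_xY)\,w+\lambda[X,Y]-(\partial_xX)\,g,\qquad w(0)=0,
\end{equation}
with all coefficients evaluated at $(\theta,y)$.

In the third step, we integrate. By G and A3, the matrices $\partial_xX$ and $\partial_xY$ are bounded, and
\[
[X,Y]=\sum_{i,j=1}^m U_i\,u_j\,[b_i,b_j]
\]
is bounded and Lipschitz in the state. Gronwall's inequality applied to \eqref{eq:key} gives $w=O(\eps)$. Using this in \eqref{eq:key}, together with $y=p+O(\eps)$ and $g=O(\eps^2)$, we get $w'=\lambda[X,Y](\theta,p)+O(\eps^2)$. Since $X(T,\cdot)=0$, it follows from \eqref{eq:nu} that
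\[
\partial_\lambda y(T,\lambda)=w(T)=\lambda T\sum_{i,j=1}^m\nu_{ji}(\tau)[b_i,b_j](\tau,p)+O(\eps^2).
\]
Now $T(\nu_{ij}+\nu_{ji})=U_iU_j\big|_{\theta=0}^{\theta=T}=0$, and the bracket is antisymmetric. The double sum is therefore twice the sum over $i<j$, that is, $2(F-b_0)(\tau,p)$. Integration over $0\le\lambda\le\eps$ yields
\[
y(T,\eps)-y(T,0)=h\,(F-b_0)(\tau,p)+O(\eps^3).
\]
With \eqref{eq:ends} and $\eps^3=h\eps/T$, this is the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:approx}}
\textbf{Bounded vector fields.} Suppose first that G holds and $\omega\ge1$. By A3 the $\nu_{ji}$ are bounded and Lipschitz, and hence so is $F$. The solutions $x$ and $z$ exist for all times, and $\dot x=O(1/\eps)$.

On any interval $[t_1,t_2]$ of length at most $h$, the state $x$ varies by $O(\eps)$, so the defect
\[
x(t_2)-x(t_1)-\int_{t_1}^{t_2}F(s,x(s))\,ds
\]
is $O(\eps)$. On a full period $[\tau,\tau+h]$ with $\tau\in h\mathbb Z$, the integrand is $F(\tau,x(\tau))+O(\eps)$, so the defect is $O(h\eps)$ by Lemma~\ref{lem:period}. The grid $h\mathbb Z$ cuts $[t_0,t]$ into at most $(t-t_0)/h$ full periods and at most two shorter intervals. Adding the defects gives
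\[
x(t)=x_0+\int_{t_0}^tF(s,x(s))\,ds+O\bigl(\eps(1+t_f)\bigr),\qquad t_0\le t\le t_0+t_f .
\]
Subtract the integral equation for $z$ and apply Gronwall's inequality. With $L$ a Lipschitz constant of $F$, we obtain
\begin{equation}\label{eq:rate}
|x(t)-z(t)|\le C(1+t_f)\,e^{Lt_f}\,\omega^{-1/2},\qquad t_0\le t\le t_0+t_f,
\end{equation}
where $C$ and $L$ do not depend on $\omega$, $t_0$ or $x_0$.

\medskip\noindent
\textbf{General vector fields.} Take $A$ from \eqref{eq:B}, and a smooth compactly supported function $\chi:\R^n\to\R$ that equals $1$ on the ball $\{|x|<A+1\}$. Replace each $b_i$ by $\chi b_i$. The new fields satisfy G, by A1, A2 and the identity
\[
[\chi b_j,\chi b_k]=\chi^2[b_j,b_k]+\chi\,(\nabla\chi\cdot b_j)\,b_k-\chi\,(\nabla\chi\cdot b_k)\,b_j .
\]
On the ball, neither \eqref{eq:sys} nor \eqref{eq:lbs} has changed. For $x_0\in\mathcal K$ we have $|z(t)|<A$, so $z$ also solves the modified Lie bracket system.

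Choose $\omega_0\ge1$ so large that the bound \eqref{eq:rate} for the modified systems is less than $\min\{D,1\}$ for $\omega>\omega_0$. On $[t_0,t_0+t_f]$, the solution of the modified system \eqref{eq:sys} then stays at distance less than $\min\{D,1\}$ from $z$. It therefore remains in the ball, and so it is the unique solution of the original system. \qed

\section{Proof of Theorems \ref{thm:loc} and \ref{thm:glob}}
We follow the argument of \cite{MA00}. Call $r>0$ \emph{admissible} if $\mathcal S$ is $r$-uniformly attractive for \eqref{eq:lbs} and there is an $R>0$ such that all solutions of \eqref{eq:lbs} starting in $\U_r$, at any initial time, stay in $\U_R$. In Theorem~\ref{thm:loc} every small $r$ is admissible, by attractivity and stability. In Theorem~\ref{thm:glob} every $r$ is admissible.

Fix an admissible $r$ and let $\rho>0$. By uniform stability, there is a positive $\delta\le\min\{r,\rho\}$ such that solutions of \eqref{eq:lbs} starting in $\U_\delta$ stay in $\U_{\rho/2}$. By attractivity, there is a $t_f>0$ such that those starting in $\U_r$ lie in $\U_{\delta/2}$ after time $t_f$. Apply Theorem~\ref{thm:approx} with this $t_f$, with $\mathcal K=\mathcal B=\U_r$ and with $D=\delta/2$. For all $\omega>\omega_0$ and all $t_0\in\R$, it gives:
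\begin{enumerate}
\item[(a)] if $x(t_0)\in\U_r$, then $x(t)\in\U_{R+\rho}$ on $[t_0,t_0+t_f]$ and $x(t_0+t_f)\in\U_\delta$;
\item[(b)] if $x(t_0)\in\U_\delta$, then $x(t)\in\U_\rho$ on $[t_0,t_0+t_f]$.
\end{enumerate}
Since $\U_\delta\subseteq\U_r$, induction with (a) shows that a solution starting in $\U_r$ exists for all $t\ge t_0$ and lies in $\U_\delta$ at the times $t_0+kt_f$, $k\ge1$. By (b), it lies in $\U_\rho$ for all $t\ge t_0+t_f$. This is property (ii) of Definition~\ref{def:three} for the given $r$. If the solution starts in $\U_\delta$, then (b) also covers the first interval, which gives (i). Finally, for $\rho=1$, (a) shows that solutions starting in $\U_r$ never leave $\U_{R+1}$. This gives (iii) when every $r$ is admissible. \qed

\end{document}
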